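\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.6cm,right=2.7cm,top=2.9cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vr}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal flatness for doubly critical Choquard equations]{Semiclassical states for Choquard equations with double critical exponents: the optimal flatness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Choquard equation
$$
-\vr^2\Delta u+V(x)u=(|x|^{-\mu}*|u|^{p})|u|^{p-2}u+(|x|^{-\mu}*|u|^{q})|u|^{q-2}u\quad\mbox{in }\R^N,
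$$
where $N\ge3$, $0<\mu<N$, $p$ and $q$ are the upper and lower Hardy--Littlewood--Sobolev critical exponents, and $V\ge V(0)=0$. Ding, Gao and Yang obtained ground states for small $\vr$ when $V(x)=o(|x|^{N-\mu})$ at the origin. We determine the optimal exponent in this condition for all $N$ and $\mu$. It is $2(N-\mu)/N$ if $N\ge6$, or if $N=5$ and $\mu>5/2$, and it is $N-\mu$ otherwise. For power potentials below the optimal exponent there is no positive solution of any energy when $\vr$ is small. For general potentials we give a linear criterion for ground states which is necessary and sufficient up to constants depending only on $N$ and $\mu$. For potentials with a rotational symmetry we show that the optimal exponent for the existence of many small solutions is $2(N-\mu)/N$ in low dimensions too.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9.5cm}
\small
\tableofcontents
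\end{minipage}
\end{center}

\section{Introduction and main results}

This paper deals with semiclassical states of the nonlocal equation
\begin{equation}\label{P}
-\vr^2\Delta u+V(x)u=\Big(\int_{\R^N}\frac{|u(y)|^{p}}{|x-y|^\mu}dy\Big)|u|^{p-2}u+\Big(\int_{\R^N}\frac{|u(y)|^{q}}{|x-y|^\mu}dy\Big)|u|^{q-2}u\quad\mbox{in }\R^N,
\end{equation}
where $N\ge3$, $0<\mu<N$ and
$$
p=2_\mu^*=\frac{2N-\mu}{N-2},\qquad q=2_{\mu*}=\frac{2N-\mu}{N}.
$$
A solution gives a standing wave $e^{-i\omega t/\vr}u(x)$ of a Schr\"odinger equation with Hartree type interaction and external potential $V+\omega$. We consider the case $\min V=0$, in which $\omega$ is the bottom of the external potential. This is the critical frequency case of Byeon and Wang \cite{BW}.

The exponents $p$ and $q$ come from the following inequality, see \cite{LL,SW}. We write $|\cdot|_s$ for the norm of $L^s(\R^N)$.

\begin{Prop}[Hardy--Littlewood--Sobolev and Stein--Weiss inequalities]\label{HLS}
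Let $1<t<2$, $a_1+a_2\ge0$, $a_1,a_2<N(1-\frac1t)$ and $\frac2t+\frac{\mu+a_1+a_2}N=2$. Then
$$
\int_{\R^N}\int_{\R^N}\frac{|f(x)||g(y)|}{|x|^{a_1}|x-y|^\mu|y|^{a_2}}dxdy\le C|f|_t|g|_t.
$$
\end{Prop}

Let $C(N,\mu)$ be the best constant for $a_1=a_2=0$, let $S$ be the best Sobolev constant, and put $S_{H,L}=S\,C(N,\mu)^{-1/p}$. We equip $D^{1,2}(\R^N)$ with the norm $\|u\|=|\nabla u|_2$ and the corresponding real inner product $\langle\cdot,\cdot\rangle$. With
$$
\Phi_s=\Phi_s[u]=|x|^{-\mu}*|u|^s,\qquad D_s(u)=\int_{\R^N}\Phi_s[u]\,|u|^sdx,
$$
we have
\begin{equation}\label{HL}
D_q(u)\le C(N,\mu)|u|_2^{2q},\qquad S_{H,L}D_p(u)^{1/p}\le S|u|_{2^*}^2\le\|u\|^2.
\end{equation}
The last two inequalities are equalities for the bubbles
$$
U_{z,r}(x)=c_N\Big(\frac r{r^2+|x-z|^2}\Big)^{\frac{N-2}2},\qquad z\in\R^N,\ r>0,
$$
which we normalize by $\|U_{z,r}\|=1$; see \cite{GY}.

Each nonlinearity in \eqref{P} causes its own loss of compactness. The upper critical exponent was studied by Gao and Yang \cite{GY}, following Brezis and Nirenberg \cite{BN}, and the lower one by Moroz and Van Schaftingen \cite{MS4}. Equations in which both exponents occur were considered in \cite{Se,LLHL,SL}. Jin, Liu and Sun \cite{JLS} recently treated the sum of two Choquard terms with a constant potential. For other combined nonlinearities and constant potentials, thresholds between existence and nonexistence of ground states were found by Ma \cite{Ma} and by Ma and Wang \cite{MW}. At the critical frequency, the local critical problem was studied by Ding and Lin \cite{DL}, and Choquard equations below the upper exponent by Yang and Ding \cite{YD} and by Van Schaftingen and Xia \cite{SX}.

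The closest work is that of Ding, Gao and Yang \cite{DGY}, who studied \eqref{P} under the assumptions
\begin{itemize}
\item[$(V_1)$] $V$ is continuous and $|\{V<b\}|<\infty$ for some $b>0$;
\item[$(V_2)$] $V\ge V(0)=0$;
\item[$(V_3)$] $V(x)=o(|x|^{N-\mu})$ as $x\to0$.
\end{itemize}
Here $(V_3)$ is the weakest case of their flatness hypothesis. For small $\vr$ they obtained a ground state and any prescribed number of pairs of solutions, all tending to $0$ in $H^1(\R^N)$. To our knowledge, it has not been decided whether $(V_3)$ can be weakened or removed. We determine the optimal exponent. Set
$$
\alpha=N-\mu,\qquad \vt=2q-2=\frac{2(N-\mu)}N,\qquad\gamma=\frac{2p}{p-1}=\frac{2(2N-\mu)}{N-\mu+2}>2.
$$
The answer depends on the condition
\begin{itemize}
\item[$(H)$] $2q<N-2$, that is, $N\ge6$, or $N=5$ and $\mu>\frac52$.
\end{itemize}
We define
$$
\vt_*=\frac{2(N-\mu)}N\quad\mbox{if $(H)$ holds},\qquad\vt_*=N-\mu\quad\mbox{otherwise}.
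$$

By solutions we mean critical points of
$$
I_\vr(u)=\frac12\|u\|_\vr^2-\frac1{2p}D_p(u)-\frac1{2q}D_q(u),\qquad\|u\|_\vr^2=\int_{\R^N}(\vr^2|\nabla u|^2+V|u|^2)dx,
$$
on $E=\{u\in H^1(\R^N):\int V|u|^2<\infty\}$. A \emph{ground state} is a solution at the mountain pass level $c_\vr=\inf_{u\ne0}\max_{t\ge0}I_\vr(tu)$, or equivalently a minimizer on the Nehari manifold. Let
$$
c_*=\frac{p-1}{2p}S_{H,L}^{\frac p{p-1}},\qquad\beta(b)=\frac{q-1}{2q}\Big(\frac{b^q}{C(N,\mu)}\Big)^{\frac1{q-1}},\qquad\mathcal E_0=\Big(\frac{\beta(b)}{c_*}\Big)^{1/\gamma}.
$$

\begin{thm}\label{T1}
Assume $(V_1)$, $(V_2)$ and $V(x)=o(|x|^{\vt_*})$ as $x\to0$. Then for all small $\vr>0$ equation \eqref{P} has a positive ground state $u_\vr$, and
$$
\|u_\vr\|_\vr^2\le\frac{2q}{q-1}c_*\vr^\gamma,\qquad\|u_\vr\|_{H^1}^2=O(\vr^{\gamma-2})\quad\mbox{as }\vr\to0.
$$
If $(H)$ holds, a positive ground state exists for every $\vr\le\mathcal E_0$, and hence for every $\vr>0$ if $V(x)\to\infty$ as $|x|\to\infty$.
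\end{thm}

Since $\vt<2$, under $(H)$ the flatness condition is automatic for potentials of class $C^2$. In contrast, $(V_3)$ admits a nondegenerate minimum only when $\mu>N-2$. The next theorem shows that $\vt_*$ cannot be lowered, and that $o$ cannot be replaced by $O$, for any $N$ and $\mu$.

\begin{thm}\label{T2}
Let $V(x)=K|x|^\theta$ with $K,\theta>0$.
\begin{itemize}
\item[$(1)$] If $\theta\le\vt_*$, there is $\kappa_0=\kappa_0(N,\mu,\theta)$ such that \eqref{P} has no positive solution in $E$ whenever
$$
K\vr^{-\frac{2(N-\mu-\theta)}{N-\mu+2}}\ge\kappa_0.
$$
This covers all small $\vr$ if $\theta<N-\mu$, and all $\vr>0$ if $\theta=N-\mu$ and $K\ge\kappa_0$.
\item[$(2)$] If $\theta\le\vt$, there is $c>0$ independent of $\vr$ such that every nontrivial solution, real or complex valued, satisfies $\|u\|_{H^1}\ge c$ and $I_\vr(u)\ge c$.
\end{itemize}
\end{thm}

A general potential need not have an order of vanishing, and its zero set may be complicated. The existence of ground states is nevertheless governed by a linear quantity. For a potential $W\ge0$ satisfying $(V_1)$, let $\|u\|_W^2=\|u\|^2+\int W|u|^2$ and $E_W=\{u\in H^1(\R^N):\|u\|_W<\infty\}$, and define
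$$
\lambda(W)=\inf_{u\in E_W\setminus\{0\}}\frac{\|u\|_W^2}{|u|_2^2},\qquad
\Theta(W)=\inf\Big\{\frac{\|u\|_W^2-1}{r^{2q}}:\ z\in\R^N,\ 0<r\le1,\ u\in E_W,\ \langle u,U_{z,r}\rangle=1\Big\}.
$$
We apply this to
$$
W_\vr(x)=\ell^{-\alpha}V(\ell x),\qquad\ell=\vr^{\frac2{\alpha+2}}.
$$
Note that $\lambda(W_\vr)=\ell^{-\alpha}\inf\sigma(-\vr^2\Delta+V)$.

\begin{thm}\label{T3}
There are constants $0<a<A$, depending only on $N$ and $\mu$, such that the following holds for every $V$ satisfying $(V_1)$ and $(V_2)$.
\begin{itemize}
\item[$(1)$] If $\vr\le\mathcal E_0$ and either $\Theta(W_\vr)<a$ or $\lambda(W_\vr)<a$, then $c_\vr<c_*\vr^\gamma$ and \eqref{P} has a positive ground state.
\item[$(2)$] If $\Theta(W_\vr)>A$, or if $(H)$ fails and $\lambda(W_\vr)>A$, then $c_\vr=c_*\vr^\gamma$ and \eqref{P} has no ground state.
\end{itemize}
\end{thm}

\begin{cor}\label{C}
Assume $(V_1)$, $(V_2)$, $\liminf_{|x|\to\infty}V(x)>0$, and that $Z=V^{-1}(0)$ is finite. There is $K_0=K_0(N,\mu)$, equal to $0$ when $(H)$ holds, such that \eqref{P} has no ground state for small $\vr$ if
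$$
\liminf_{x\to z}\frac{V(x)}{|x-z|^{\vt_*}}>K_0\quad\mbox{for every }z\in Z.
$$
\end{cor}

We turn to multiplicity. The solutions in \cite{DGY} satisfy $\|u\|_\vr^2=o(\vr^\gamma)$, and we can say exactly when such solutions exist.

\begin{thm}\label{T4}
Under $(V_1)$ and $(V_2)$ the following are equivalent.
\begin{itemize}
\item[$(1)$] $\lambda(W_\vr)\to0$ as $\vr\to0$.
\item[$(2)$] For all $m\in\N$ and $\delta>0$, equation \eqref{P} has at least $m$ pairs of nontrivial solutions with $\|u\|_\vr^2\le\delta\vr^\gamma$ when $\vr$ is small.
\item[$(3)$] Assertion $(2)$ holds for $m=1$.
\end{itemize}
\end{thm}

With a rotational symmetry we reach the exponent $\vt$ in every dimension. By Theorem \ref{T2}$(2)$ this exponent is optimal. We assume
\begin{itemize}
\item[$(V_s)$] $V=V(|z_1|,|z_2|,y)$ on $\R^N=\mathbb C^2\times\R^{N-4}$ if $N\ge4$, and $V=V(|z_1|,y)$ on $\R^3=\mathbb C\times\R$ if $N=3$.
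\end{itemize}

\begin{thm}\label{T5}
Assume $(V_1)$, $(V_2)$, $(V_s)$ and $V(x)=o(|x|^{2(N-\mu)/N})$ as $x\to0$. For every $m\in\N$ and all small $\vr$, equation \eqref{P} has at least $m$ pairwise non-proportional nontrivial solutions with $\|u\|_\vr^2\le C(N,\mu,m)\vr^\gamma$. If $V(x)\to\infty$ as $|x|\to\infty$, it has infinitely many pairwise non-proportional solutions for every $\vr>0$. The solutions are real and change sign if $N\ge4$, or if $N=3$ and $\mu\le1$. They are complex valued if $N=3$ and $\mu>1$.
\end{thm}

\begin{Rem}
The Coulomb kernel in a harmonic trap, $N=3$, $\mu=1$, $V=K|x|^2$, lies on the threshold. For every $\vr$ there is a positive ground state if $K$ is small and no positive solution if $K$ is large, while infinitely many sign-changing solutions exist for all $K$.

We do not know whether Theorem \ref{T5} holds without $(V_s)$, or with real solutions when $N=3$ and $\mu>1$. We also do not determine the best constants $a$, $A$ and $\kappa_0$.
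\end{Rem}

The exponent $\vt_*$ has a simple explanation. For a truncated bubble of width $r$ at the zero of $|x|^\theta$, the lower critical term gains $r^{2q}$ when $N\ge5$, while the potential and the truncation cost about $r^{2+\theta}+r^{N-2}$. The gain prevails exactly when $\theta>\vt$ and $(H)$ holds. This is the method of \cite{BN}, and most of our work goes into the converse statements. For Theorem \ref{T3} we combine the stability of the Sobolev inequality \cite{BE} with a mass estimate that is uniform in the potential. For Theorem \ref{T2} we show that the upper critical term forces local bounds on all positive solutions, while the sublinearity $q<2$ gives a pointwise bound far from the origin. Together these contradict the Poho\v zaev identity. The use of groups with infinite orbits in Theorem \ref{T5} goes back to W.~Ding \cite{Di} and Clapp \cite{Cl}; see \cite{CCS,CZ} for symmetric solutions of Choquard equations.

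Below, $c$ and $C$ are positive constants, $B_r=B_r(0)$, and integrals without a domain are over $\R^N$. Functions are real valued unless stated otherwise. We often use $\vt<q<\min\{p,2\}$.

The paper is organized as follows. In Section 2 we prove Theorems \ref{T1} and \ref{T3} and Corollary \ref{C}, and then the two multiplicity theorems. In Section 3 we establish a Poho\v zaev identity and prove Theorem \ref{T2}.

\section{Critical problem with a general potential}

In this section $W\ge0$ is continuous and $|\{W<b\}|<\infty$ for some $b>0$. By the Sobolev inequality $\lambda(W)>0$. Constants do not depend on $W$. On $E_W$ we consider
$$
J_W(u)=\frac12\|u\|_W^2-\frac1{2p}D_p(u)-\frac1{2q}D_q(u).
$$
Since $\vr^2=\ell^{\alpha+2}$ and $\ell^{N+\alpha}=\vr^\gamma$, the substitution $v(x)=u(\ell x)$ gives
\begin{equation}\label{scal}
I_\vr(u)=\vr^\gamma J_{W_\vr}(v),\qquad\|u\|_\vr^2=\vr^\gamma\|v\|_{W_\vr}^2.
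\end{equation}
The potential $W_\vr$ satisfies $(V_1)$ with the constant $\ell^{-\alpha}b$, and
\begin{equation}\label{beta}
\beta(\ell^{-\alpha}b)=\vr^{-\gamma}\beta(b),\quad\mbox{which is at least $c_*$ for }\vr\le\mathcal E_0.
\end{equation}
We also record that
\begin{equation}\label{AR}
J_W(u)-\frac1{2q}J_W'(u)u\ge\frac{q-1}{2q}\|u\|_W^2.
\end{equation}

\subsection{Existence of ground states}

It is convenient to allow symmetries from the start. Let $G\subset O(N)$ be a closed subgroup leaving $W$ invariant, and let $\chi:G\to\{\pm1\}$ be a continuous homomorphism. For complex valued functions we allow $\chi:G\to\mathbb S^1$. Suppose that
$$
X=\{u\in D^{1,2}(\R^N):u\circ g=\chi(g)u\mbox{ for all }g\in G\}
$$
is nontrivial, and put
$$
S_X=\inf_{u\in X\setminus\{0\}}\frac{\|u\|^2}{D_p(u)^{1/p}},\qquad c_X=\frac{p-1}{2p}S_X^{\frac p{p-1}},\qquad c(W,X)=\inf_{u\in X\cap E_W\setminus\{0\}}\max_{t\ge0}J_W(tu).
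$$
By invariance, the gradient of $J_W$ at a point of $X\cap E_W$ lies in $X\cap E_W$. So critical points and Palais--Smale sequences of the restricted functional are also those of $J_W$. For trivial $G$ we have $S_X=S_{H,L}$ and $c_X=c_*$, and we write $c(W)$ for $c(W,X)$.

\begin{lem}\label{PS}
On $X\cap E_W$ the functional $J_W$ satisfies $(PS)_c$ for all $c<\min\{c_X,\beta(b)\}$. If $c(W,X)<\min\{c_X,\beta(b)\}$, then $c(W,X)$ is a positive critical value. For trivial $G$ it is attained at a positive function.
\end{lem}

\begin{proof}
A $(PS)_c$ sequence $\{u_n\}$ is bounded by \eqref{AR}. Along a subsequence it converges weakly and almost everywhere to a critical point $u$. Let $w_n=u_n-u$; we may assume $D_p(w_n)\to\xi$ and $D_q(w_n)\to\eta$. The nonlocal Brezis--Lieb lemma \cite{MS1,GY} states that $D_s(u_n)=D_s(u)+D_s(w_n)+o(1)$ for $s=p,q$. Hence
$$
\|w_n\|_W^2\to\xi+\eta,\qquad c=\lim\Big(J_W(u_n)-\frac12J_W'(u_n)u_n\Big)\ge\frac{p-1}{2p}\xi+\frac{q-1}{2q}\eta.
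$$
By Vitali's theorem $w_n\to0$ in $L^2(\{W<b\})$. Thus $\int W|w_n|^2\ge b|w_n|_2^2+o(1)$, and
$$
\xi+\eta\ge S_X\xi^{1/p}+b\big(\eta/C(N,\mu)\big)^{1/q}.
$$
Since $c<c_X$, the first term on the right exceeds $\xi$ unless $\xi=0$. Since $c<\beta(b)$, the second exceeds $\eta$ unless $\eta=0$. So $\xi=\eta=0$ and $u_n\to u$.

Each ray meets the Nehari manifold exactly once, at the maximum of $J_W$ on the ray. Therefore $c(W,X)>0$ is the mountain pass level, and it is critical by the Mountain Pass Theorem \cite{Wi}. For trivial $G$, the modulus of a minimizer on the Nehari manifold is again a minimizer, and hence a solution. It is positive by the strong maximum principle.
\end{proof}

\begin{lem}\label{test}
Let $Q\in X$ attain $S_X$, with $\|Q\|=1$, and let $Q_r=r^{-\frac{N-2}2}Q(\cdot/r)$.
\begin{itemize}
\item[$(1)$] There is $a_Q>0$ such that $c(W,X)<c_X$ whenever some $u\in X\cap E_W$ and $0<r\le1$ satisfy $\langle u,Q_r\rangle=1$ and $\|u\|_W^2\le1+a_Qr^{2q}$.
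\item[$(2)$] Such $u$ and $r$ exist if $W(x)=o(|x|^\vt)$ as $x\to0$ and
\begin{equation}\label{decay}
\int|x|^{2q}\Big(|\nabla Q|^2+\frac{|Q|^2}{|x|^2}\Big)dx<\infty.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
$(1)$ Write $u=Q_r+\phi$. Then $\langle\phi,Q_r\rangle=0$ and $\|\phi\|^2\le a_Q$. The functional $D_p(u)$ is a multiple of $\big||x|^{-\frac{N+\mu}2}*|u|^p\big|_2^2$, so it is convex. As $Q_r$ maximizes $D_p$ on the unit sphere of $X$, we have $D_p'(Q_r)\phi=0$. Hence $D_p(u)\ge D_p(Q_r)=S_X^{-p}$.

Fix $R$ with $Q\not\equiv0$ on $B_R$. If $a_Q$ is small, scaling and the Sobolev inequality give
$$
D_q(u)\ge(2Rr)^{-\mu}\Big(\int_{B_{Rr}}|u|^q\Big)^2\ge2q\,c_1r^{2q},
$$
with $c_1=c_1(Q)>0$. Consequently
$$
J_W(tu)\le\Big(\frac{t^2}2-\frac{t^{2p}}{2p}S_X^{-p}\Big)+t^2r^{2q}\Big(\frac{a_Q}2-c_1t^{2q-2}\Big).
$$
The first bracket is at most $c_X$. Take $a_Q<\min\{1,2c_1c_X^{q-1}\}$. Then $J_W(tu)<c_X$ for $t^2\ge c_X$, and $J_W(tu)\le t^2<c_X$ for the remaining $t$.

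$(2)$ Let $\zeta\in C_0^\infty(B_2)$ be radial and equal to $1$ on $B_1$. By \eqref{decay},
$$
\int_{|x|>1}\big(|\nabla Q_r|^2+|x|^{-2}|Q_r|^2\big)dx=o(r^{2q})\quad\mbox{as }r\to0.
$$
So both $\|\zeta Q_r\|^2$ and $\langle\zeta Q_r,Q_r\rangle$ equal $1+o(r^{2q})$. By dominated convergence,
$$
\int W\zeta^2|Q_r|^2dx=r^{2q}\int\frac{W(ry)\zeta(ry)^2}{|ry|^\vt}|y|^\vt|Q(y)|^2dy=o(r^{2q}).
$$
Take $u=\zeta Q_r/\langle\zeta Q_r,Q_r\rangle$ with $r$ small.
\end{proof}

\begin{lem}\label{small}
Let $\lambda(W_n)\to0$ and $R>0$. After translating each $W_n$, there are functions $\psi_n$ with
$$
\psi_n\to1\quad\mbox{in }H^1(B_R),\qquad\int_{B_R}W_n\psi_n^2\to0.
$$
Moreover $\Theta(W_n)\to0$.
\end{lem}

\begin{proof}
Choose $\psi_n\ge0$ with $\|\psi_n\|_{W_n}^2<2\lambda(W_n)|\psi_n|_2^2$. By Fubini's theorem the same strict inequality holds with all integrals restricted to some ball of radius $R$. Translate this ball to $B_R$ and normalize $\fint_{B_R}\psi_n^2=1$. The first assertion then follows from the Poincar\'e inequality.

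For $\zeta\in C_0^\infty(B_R)$ we get $\psi_n\zeta\to\zeta$ in $H^1(\R^N)$ and $\|\psi_n\zeta\|_{W_n}\to\|\zeta\|$. As $\Theta$ is nonnegative and translation invariant,
$$
0\le\limsup_{n\to\infty}\Theta(W_n)\le\frac{\|\zeta\|^2}{\langle\zeta,U_{0,1}\rangle^2}-1.
$$
Since $R$ is arbitrary, we may let $\zeta\to U_{0,1}$ in $D^{1,2}(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}$(1)$]
Take $G$ trivial and $Q=U_{0,1}$. By Lemma \ref{small} there is $0<a\le a_Q$ such that $\lambda(W)<a$ implies $\Theta(W)<a_Q$. So in both cases $\Theta(W_\vr)<a_Q$. Lemma \ref{test}$(1)$, applied to a translate of $W_\vr$, gives $c(W_\vr)<c_*$. We conclude by \eqref{scal}, \eqref{beta} and Lemma \ref{PS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $(H)$ holds, then $Q=U_{0,1}$ satisfies \eqref{decay}. Lemma \ref{test} gives $c(W_\vr)<c_*$ for every $\vr$, and Lemma \ref{PS} applies for $\vr\le\mathcal E_0$. When $V\to\infty$, the number $b$, and with it $\mathcal E_0$, can be taken arbitrarily large.

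If $(H)$ fails, then $W_\vr\to0$ locally uniformly. Hence $\lambda(W_\vr)\to0$ and Theorem \ref{T3}$(1)$ applies; this case is contained in \cite{DGY}. The estimates follow from \eqref{scal}, \eqref{AR} and $\vr^2\|u\|_{H^1}^2\le C_V\|u\|_\vr^2$ for $\vr\le1$.
\end{proof}

\subsection{Nonexistence of ground states}

\begin{lem}\label{large}
If $\Theta(W_n)\to\infty$, then $\lambda(W_n)\to\infty$.
\end{lem}

\begin{proof}
By the definition of $\Theta=\Theta(W)$, all $v\in E_W$ and $z\in\R^N$ satisfy
$$
\Big(\int v\,(-\Delta U_{z,1})\Big)^2\le(1+\Theta)^{-1}\|v\|_W^2.
$$
Let $u\in E_W$, and take for $v$ the product of $|u|$ with a cut-off function for $B_1(z)$. As $-\Delta U_{z,1}>0$,
$$
\Big(\int_{B_1(z)}|u|\Big)^2\le\frac C{1+\Theta}\int_{B_2(z)}(|\nabla u|^2+Wu^2+u^2).
$$
For every $\eta>0$, Ehrling's lemma gives $\int_{B_1(z)}u^2\le\eta\int_{B_1(z)}|\nabla u|^2+C_\eta(\int_{B_1(z)}|u|)^2$. Integrating in $z$, we obtain
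$$
|u|_2^2\le\eta\|u\|_W^2+\frac{C_\eta}{1+\Theta}\big(\|u\|_W^2+|u|_2^2\big).
$$
Thus $\liminf\lambda(W_n)\ge1/\eta$.
\end{proof}

The next lemma bounds the mass of a function close to a bubble. It uses no information on $W$ besides $\lambda(W)$.

\begin{lem}\label{mass}
There are $e_0,C>0$, depending only on $N$ and $\mu$, with the following property. Let $\rho=\lambda(W)^{-1/2}$, and let $u\in E_W$ satisfy $\langle u,U_{z,r}\rangle=1$ and $e:=\|u\|_W^2-1\le e_0$. Then $r\le\rho$ and
$$
|u|_2^{2q}\le C(r^{2q}+\rho^{2q}e)\quad\mbox{if $(H)$ holds},\qquad|u|_2^{2q}\le C\rho^{2q}e\quad\mbox{otherwise}.
$$
\end{lem}

\begin{proof}
Replacing $u$ by $\rho^{\frac{N-2}2}u(z+\rho\,\cdot)$ and $W$ by $\rho^2W(z+\rho\,\cdot)$, we may assume $\rho=1$ and $z=0$. Write $u=U_{0,r}+\phi$, so that $e=\|\phi\|^2+\int Wu^2$. For $R\ge r$, let $0\le\zeta_R\le1$ vanish on $B_R$, equal $1$ outside $B_{2R}$ and satisfy $|\nabla\zeta_R|\le1/R$. From $\lambda(W)=1$, Hardy's inequality for $\phi$ and the explicit form of $U_{0,r}$,
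\begin{equation}\label{tail}
\int_{|x|>2R}u^2\le\|\zeta_Ru\|_W^2\le C\big(e+(r/R)^{N-2}\big).
\end{equation}
In the other direction, $u^2\ge\frac12U_{0,r}^2-\phi^2$ gives
$$
\int_{2R<|x|<3R}u^2\ge R^2\big(c(r/R)^{N-2}-Ce\big).
$$
Choosing $R=\max\{r,R_0\}$ with a large $R_0=R_0(N)$, we find $\min\{r,R_0\}^{N-2}\le Ce$. For $e_0$ small this means that $r\le1$ and $r^{N-2}\le Ce$.

Now \eqref{tail} with $R=1$ yields $|u|_2^2\le2\int_{B_2}U_{0,r}^2+Ce$. The last integral is at most $Cr$ for $N=3$, $Cr^2\log(2/r)$ for $N=4$, and $Cr^2$ for $N\ge5$. Since $q>1$, its $q$-th power is at most $Cr^{\min\{2q,N-2\}}$. Both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}$(2)$]
Let $W=W_\vr$. Testing with truncations of $U_{0,r}$ and letting $r\to0$ shows that $c(W)\le c_*$. It remains to prove that $\max_tJ_W(tu)>c_*$ for every $u\ne0$. By Lemma \ref{large}, in both cases $\rho=\lambda(W)^{-1/2}$ is as small as we wish when $A$ is large.

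Suppose that $\|u\|_W=1$ and $\max_tJ_W(tu)\le c_*$. Put
$$
\delta=1-S|u|_{2^*}^2=\big(\|u\|^2-S|u|_{2^*}^2\big)+\int Wu^2.
$$
Then $\delta>0$, because Sobolev extremals vanish nowhere and $W\not\equiv0$. For $t_0^2=S_{H,L}^{p/(p-1)}$, \eqref{HL} gives
$$
t_0^2\Big(\frac12-\frac1{2p}\Big)=c_*\ge J_W(t_0u)\ge t_0^2\Big(\frac12-\frac{(1-\delta)^p}{2p}\Big)-C|u|_2^{2q}.
$$
Therefore
\begin{equation}\label{def}
\delta\le C|u|_2^{2q}\le C\rho^{2q}.
\end{equation}
The Bianchi--Egnell inequality \cite{BE} states that
$$
\|u\|^2-S|u|_{2^*}^2\ge c(N)\inf_{t\in\R,\,z\in\R^N,\,r>0}\|u-tU_{z,r}\|^2.
$$
So there are $z$ and $r$ such that $\|u-tU_{z,r}\|^2\le C\delta$ with $t=\langle u,U_{z,r}\rangle$. Then
$$
1-t^2=\|u-tU_{z,r}\|^2+\int Wu^2\le C\delta.
$$
As $\delta$ is small by \eqref{def}, Lemma \ref{mass} applies to $u/t$, with $e=t^{-2}-1\le C\delta$. In particular $r\le\rho\le1$, and so $\Theta(W)r^{2q}\le e$. Inserting the lemma into \eqref{def}, we obtain
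$$
\delta\le C\big(\Theta(W)^{-1}+\rho^{2q}\big)\delta\quad\mbox{if $(H)$ holds},\qquad\delta\le C\rho^{2q}\delta\quad\mbox{otherwise}.
$$
For $A$ large this contradicts $\delta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Write $\theta=\vt_*$ and $W=W_\vr$. There is $K>K_0$ such that $V\ge K\min\{\dist(\cdot,Z),\ell\}^\theta$ for small $\vr$, and the zeros of $W$ are then far apart. Hence every ball $B=B_r(z)$ with $r\le1$ contains a set $\Omega$ with $|\Omega|\ge|B|/2$ on which
$$
W\ge\kappa r^\theta,\qquad\kappa=2^{-\theta}K\ell^{\theta-\alpha}.
$$
Put $r_0=\kappa^{-1/(2+\theta)}$. Under $(H)$ we have $r_0\to0$ as $\vr\to0$. Otherwise $r_0$ is small if $K_0$ is large. For $r=r_0$ the Poincar\'e inequality gives
$$
\int_Bu^2\le Cr_0^2\int_B|\nabla u|^2+C\int_\Omega u^2\le Cr_0^2\int_B(|\nabla u|^2+Wu^2).
$$
Integrating in $z$, we get $\lambda(W)\ge cr_0^{-2}$. If $(H)$ fails, Theorem \ref{T3}$(2)$ finishes the proof.

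Let $(H)$ hold, so that $2+\theta=2q$. Let $\langle u,U_{z,r}\rangle=1$ with $r\le1$, and put $\phi=u-U_{z,r}$ and $e=\|u\|_W^2-1$. Then
$$
cr^2\le\int_\Omega U_{z,r}^2\le2\int_\Omega u^2+2\int_B\phi^2\le C(\kappa^{-1}r^{-\theta}+r^2)e,
$$
so $e\ge c\min\{1,(r/r_0)^{2q}\}$. Also $1\le|u|_2|\Delta U_{z,r}|_2=C|u|_2/r$, whence $1+e\ge c(r/r_0)^2$. Together these give
$$
e\ge c\min\{(r/r_0)^{2q},(r/r_0)^2\}\ge cr_0^{-2}r^{2q}.
$$
Thus $\Theta(W_\vr)\to\infty$, and Theorem \ref{T3}$(2)$ applies.
\end{proof}

\subsection{Multiple semiclassical states}

\begin{proof}[Proof of Theorem \ref{T4}]
Clearly $(2)$ implies $(3)$. A nontrivial critical point $v$ of $J_W$ satisfies $\|v\|_W^2=D_p(v)+D_q(v)$, so by \eqref{HL}
$$
1\le C\|v\|_W^{2p-2}+C\lambda(W)^{-q}\|v\|_W^{2q-2}.
$$
With \eqref{scal}, this shows that $(3)$ implies $(1)$.

Assume $(1)$, and let $\vr_n\to0$, $W_n=W_{\vr_n}$ and $\eta>0$. Dilating a fixed $m$-dimensional subspace of $C_0^\infty(\R^N)$, we find an $m$-dimensional space $F\subset C_0^\infty(B_R)$ on which $\|\zeta\|^2\le\eta D_q(\zeta)^{1/q}$. Translate $W_n$ and take $\psi_n$ as in Lemma \ref{small}. For large $n$ the space $F_n=\psi_nF$ has dimension $m$, and $\|v\|_{W_n}^2\le2\eta D_q(v)^{1/q}$ on $F_n$. Thus
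$$
M_n:=\max_{F_n}J_{W_n}\le C\eta^{q/(q-1)}.
$$
For small $\eta$ and large $n$, Lemma \ref{PS} gives $(PS)_c$ for all $c<c_*$, and $M_n<c_*$. The functional $J_{W_n}$ is even, vanishes at $0$ and has a positive infimum on a small sphere. Under these conditions the pseudo-index theorem \cite[Theorem 2.4]{BBF}, used here as in \cite{DGY}, gives $m$ pairs of critical points with values in $(0,M_n]$. Since $\eta$ and $\{\vr_n\}$ are arbitrary, $(2)$ follows from \eqref{scal} and \eqref{AR}.
\end{proof}

For Theorem \ref{T5}, let $k\in\{2,4,8,\dots\}$ and define $G_k$ and $\chi_k$ as follows.
\begin{itemize}
\item If $N\ge4$, $G_k$ consists of the maps $(z_1,z_2,y)\mapsto(e^{is}z_1,e^{it}z_2,y)$ with $k(s-t)\in\pi\mathbb Z$, and $\chi_k=e^{ik(s-t)}$.
\item If $N=3$ and $\mu\le1$, $G_k$ consists of the maps $(z_1,y)\mapsto(e^{is}z_1,y)$ with $ks\in\pi\mathbb Z$, and $\chi_k=e^{iks}$.
\item If $N=3$ and $\mu>1$, we allow all $s\in\R$, keep $\chi_k=e^{iks}$, and use complex valued functions.
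\end{itemize}
Let $X_k$ be the corresponding space, and let $\Sigma$ be the set of points fixed by $G_k$. The space $X_k$ contains the product of a radial cut-off function with $\operatorname{Re}(z_1\bar z_2)^k$, $\operatorname{Re}z_1^k$ or $z_1^k$, respectively.

The rotation $z_1\mapsto e^{i\pi/k}z_1$ changes the sign of the elements of $X_k$ and fixes those of $X_{k'}$ for $k'>k$. Hence $X_k\cap X_{k'}=\{0\}$. The same rotation shows that on every sphere $\{|x|=R\}$ the elements of $X_k$ are orthogonal to the constants and to the coordinates $y_j$. They are also even in the variable of $\Sigma^\perp$. So they are orthogonal to all spherical harmonics of degree at most one. The next eigenvalue on the unit sphere is $2N$, and adding the radial Hardy inequality we get
\begin{equation}\label{hardy}
\|w\|^2\ge\Big(\frac{N+2}2\Big)^2\int\frac{|w|^2}{|x|^2}dx\quad\mbox{for }w\in X_k.
\end{equation}

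\begin{lem}\label{ext}
For all large $k$ the constant $S_{X_k}$ is attained.
\end{lem}

\begin{proof}
Write $X=X_k$ and $p'=p/(p-1)$. Let $n_k$ be the number of elements of $G_k$ acting on $\Sigma^\perp$ as multiplication by a complex scalar. We claim that for large $k$
\begin{equation}\label{orbit}
S_X^{p'}<n_kS_{H,L}^{p'}.
\end{equation}
We have $n_k=\infty$ unless $N=3$ and $\mu\le1$, in which case $n_k=2k$. In that case fix $0\ne\zeta\in C_0^\infty(\R^2)$ supported in the unit disc, and let
$$
u=\cos(k\arg z_1)\,\zeta\big(k(|z_1|-1),ky\big)\in X.
$$
Then $\|u\|\le C$. The support of $u$ splits into $2k$ congruent cells of diameter $O(1/k)$ arranged along the unit circle, and the integral of $|u|^p$ over each cell is at least $ck^{-3}$. As $p=6-\mu$,
$$
D_p(u)\ge ck^{-5}\sum_{j=1}^k(j/k)^{-\mu}=ck^{1-p}\sum_{j=1}^kj^{-\mu}\ge ck^{1-p}\log k.
$$
Hence $S_X^{p'}\le(\|u\|^{2p}/D_p(u))^{1/(p-1)}=o(k)$, which proves \eqref{orbit}.

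By Ekeland's principle there are $v_n\in X$ such that $\|v_n\|^2$ and $D_p(v_n)$ tend to $S_X^{p'}$, and $-\Delta v_n-\Phi_p[v_n]|v_n|^{p-2}v_n\to0$ in the dual of $D^{1,2}(\R^N)$. A bounded sequence in $D^{1,2}(\R^N)$ that does not tend to $0$ in $L^{2^*}$ has a subsequence with a nonzero weak limit after translations and dilations \cite{So}. So we may assume
$$
r_n^{\frac{N-2}2}v_n(x_n+r_n\,\cdot)\rightharpoonup v\ne0.
$$
The limit solves $-\Delta v=\Phi_p[v]|v|^{p-2}v$. Therefore $S_{H,L}^{p'}\le\|v\|^2=D_p(v)\le S_X^{p'}$.

Suppose that $\dist(x_n,\Sigma)/r_n\to\infty$ along a subsequence. Take $j$ distinct scalar rotations $g\in G_k$ and $R>0$. For large $n$ the $j$ balls $B_{Rr_n}(gx_n)$ are disjoint, and $|\nabla v_n|^2$ has the same integral over each of them. Letting $n\to\infty$ and then $R\to\infty$, we get $S_X^{p'}\ge j\|v\|^2\ge jS_{H,L}^{p'}$ for every finite $j\le n_k$. This contradicts \eqref{orbit}.

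So $\dist(x_n,\Sigma)/r_n$ is bounded. Along a subsequence we may replace $x_n$ by its projection on $\Sigma$, which only translates $v$. Then $v\in X$, and $\|v\|^2/D_p(v)^{1/p}=\|v\|^{2/p'}\le S_X$.
\end{proof}

\begin{lem}\label{dec}
Every $Q\in X_k$ attaining $S_{X_k}$ satisfies \eqref{decay}.
\end{lem}

\begin{proof}
After multiplication by a constant, $-\Delta Q=\Phi_p|Q|^{p-2}Q$ with $\Phi_p=\Phi_p[Q]$. Let $\eta=\min\{|x|,T\}^q$ and $w=\eta Q\in X_k$. The constants below do not depend on $T$. Testing the equation with $\eta^2\bar Q$ gives
$$
\|w\|^2=\int|\nabla\eta|^2|Q|^2+Y,\qquad Y:=\int\Phi_p|Q|^p\eta^2.
$$
Since $|\nabla\eta|\le q\eta/|x|$ and $q<\frac{N+2}2$, \eqref{hardy} yields $\|w\|^2\le CY$. We claim that $\|w\|\le C$.

If $p\ge2$, then $\Phi_p|Q|^{p-2}\in L^{N/2}(\R^N)$, and
$$
Y\le C_R+\big\|\Phi_p|Q|^{p-2}\big\|_{L^{N/2}(\R^N\setminus B_R)}|w|_{2^*}^2.
$$
The claim follows by taking $R$ large.

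If $p<2$, then $\mu>4$, so $s:=q(2-p)<2<\mu/2$. We have $\eta(x)^{2-p}\le\eta(y)^{2-p}(1+|x|^s|y|^{-s})$. Proposition \ref{HLS}, with $(a_1,a_2)=(0,0)$ and $(-s,s)$, and H\"older's inequality give
$$
Y=\iint\frac{|w(x)|^p\eta(x)^{2-p}|Q(y)|^p}{|x-y|^\mu}dxdy\le C|w|_{2^*}^p\big|\eta^{2-p}|Q|^p\big|_{2^*/p}
\le C|w|_{2^*}^p\Big(C_R+\|Q\|_{L^{2^*}(\R^N\setminus B_R)}^{2p-2}|w|_{2^*}^{2-p}\Big).
$$
Again the claim follows for $R$ large.

By Hardy's inequality, $\int\eta^2(|\nabla Q|^2+|x|^{-2}|Q|^2)\le C\|w\|^2\le C$. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By Lemmas \ref{ext}, \ref{dec} and \ref{test}, $c(W_\vr,X_k)<c_{X_k}$ for all large $k$ and all $\vr>0$. Fix $m$ such values of $k$. As soon as $\vr^{-\gamma}\beta(b)\ge c_{X_k}$ for each of them, \eqref{beta} and Lemma \ref{PS} give a nontrivial solution in each $X_k$. These solutions are pairwise non-proportional, because the spaces $X_k$ intersect trivially. Those which are real change sign, and the bound follows from \eqref{scal} and \eqref{AR}. If $V\to\infty$, then $b$ is arbitrary, so all large $k$ are admissible for every $\vr$.
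\end{proof}

\section{Critical problem with a homogeneous potential}

In this section $V(x)=K|x|^\theta$. Then $W_\vr=\kappa|x|^\theta$ with $\kappa=K\ell^{\theta-\alpha}$, which is the quantity in Theorem \ref{T2}$(1)$. The further substitution $v\mapsto s^{\frac{N-2}2}v(s\,\cdot)$ with $s=\kappa^{-1/(2+\theta)}$ turns \eqref{P} into
\begin{equation}\label{M}
-\Delta u+|x|^\theta u=f:=\Phi_p|u|^{p-2}u+\nu\Phi_q|u|^{q-2}u,\qquad\nu=\kappa^{-\frac{2q}{2+\theta}}.
\end{equation}
We write $P=P(u)=\int|x|^\theta|u|^2$. As the kernel $|x|^{-\mu}$ is positive definite, \eqref{HL} gives
\begin{equation}\label{split}
D_q(u)\le2D_q(u\one_{B_1})+C\Big(\int_{|x|>1}|u|^2\Big)^q.
\end{equation}

\subsection{A Poho\v zaev identity}

\begin{lem}\label{reg}
Let $u\in E$ be a real or complex valued solution of \eqref{M}. Then $u\in W^{2,s}_{loc}(\R^N)$ for all $s<\infty$, $\Delta u$ is continuous, and
\begin{equation}\label{Poh}
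\Big(1+\frac\theta2\Big)P=\nu D_q(u).
\end{equation}
\end{lem}

\begin{proof}
We use regularity lifting by a contraction, in the manner of \cite{CL}. Let $v=|u|$, $F=v^p+v^q$, $\Omega=\{v>1\}$ and $w=v\one_\Omega$. For $M\ge1$ put $H_M=v^{p-1}\one_{\{v>M\}}$. Then $H_M\in L^{2N/(\alpha+2)}$, and its norm tends to $0$ as $M\to\infty$. Let $\Gamma$ be the kernel of $(1-\Delta)^{-1}$. Kato's inequality gives
$$
v\le\Gamma*\big(v+C(|x|^{-\mu}*F)(H_1+1)\big).
$$
We have $F\le2H_Mw+F\one_{\{v\le M\}}$. The last function lies in $L^{2N/(N+\alpha)}\cap L^\infty$, and $2N/(N+\alpha)<N/\alpha$, so its convolution with $|x|^{-\mu}$ is bounded. Since $p<2^*$, for each $C_M$ there is $C_M'$ with $v+C_MH_1\le M^{-1}w^{2^*-1}+C_M'$. It follows that $w\le Tw+C_M''\one_\Omega$, where
$$
T\varphi=\one_\Omega\,\Gamma*\Big(C(H_1+1)\big(|x|^{-\mu}*(H_M\varphi)\big)+M^{-1}w^{2^*-2}\varphi\Big).
$$

Let $2^*\le s<\infty$ satisfy $\frac1t:=\frac1s+\frac{2-\alpha}{2N}>0$. By H\"older's and the Hardy--Littlewood--Sobolev inequalities, $\varphi\mapsto|x|^{-\mu}*(H_M\varphi)$ maps $L^s$ into $L^t$ with norm tending to $0$ as $M\to\infty$. Multiplication by $H_1$ maps $L^t$ into $L^{Ns/(N+2s)}$, and multiplication by $w^{2^*-2}$ maps $L^s$ into the same space. Convolution with $\Gamma$ maps that space into $L^s$. It also maps $L^t$ into $L^s(\Omega)$, because $\frac1t-\frac1s<\frac2N$ and $|\Omega|<\infty$. So for $M$ large the positive operator $T$ is a contraction on both $L^{2^*}$ and $L^s$. Iterating, we get $w\le C_M''\sum_{j\ge0}T^j\one_\Omega\in L^s$.

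We can choose $s>pN/\alpha$, since $\frac\alpha{pN}>\frac{\alpha-2}{2N}$ is equivalent to $(\alpha+2)(N-\alpha)>0$. Then $F$ is integrable with exponents on both sides of $N/\alpha$, so $\Phi_p$ and $\Phi_q$ are bounded and continuous. Locally $|\Delta u|\le C(1+|u|+|u|^{p-1})$ with $p<2^*$, and the usual bootstrap gives the stated regularity.

We may now multiply \eqref{M} by $\zeta(x/R)\,x\cdot\nabla\bar u$, with a cut-off function $\zeta$, and let $R\to\infty$ as in \cite{MS1}. This gives
$$
\frac{N-2}2\|u\|^2+\frac{N+\theta}2P=\frac{N-2}2D_p(u)+\frac N2\nu D_q(u).
$$
Subtracting $\frac{N-2}2$ times the identity $\|u\|^2+P=D_p(u)+\nu D_q(u)$, we obtain \eqref{Poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}$(2)$]
For a solution $u\ne0$ of \eqref{P}, identity \eqref{Poh} reads $(1+\frac\theta2)KP=D_q(u)$, in which $\vr$ does not appear. Let $s=(q-1)/p<\frac12$ and $t=1/(1-s)$. Then $t(N+\vt)=2N-\mu$. H\"older's inequality, followed by Proposition \ref{HLS} with exponent $2/t$ and $a_1=a_2=\vt t/2$, gives
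$$
D_q(v)\le D_p(v)^sD_t(v)^{1/t}\le CD_p(v)^s\int|x|^\vt|v|^2.
$$
Take $v=u\one_{B_1}$ and put $\omega=\int_{|x|>1}|u|^2\le P$. From $\theta\le\vt$ and \eqref{split} we get
$$
KP\le C\big(D_p(u)^s+\omega^{q-1}\big)P.
$$
So $D_p(u)\ge c$ or $\omega\ge c$. In either case $\|u\|_{H^1}\ge c$. Moreover $I_\vr(u)=\frac{p-1}{2p}D_p(u)+\frac{q-1}{2q}D_q(u)\ge c$, because $D_q(u)\ge K\omega$.
\end{proof}

\subsection{Nonexistence of positive solutions}

From now on $u\in E$ is a positive solution of \eqref{M}, and \emph{constants depend neither on $u$ nor on $\nu$}. The natural length for $-\Delta+|x|^\theta$ at the point $x$ is
$$
h(x)=(1+|x|)^{-\theta/2}.
$$
The third estimate below rests on the Agmon--Allegretto--Piepenbrink test function, which was applied to Choquard equations in \cite{MS5}.

\begin{lem}\label{loc}
For every $L\ge1$ there is $C$ such that all balls $B=B_r(x)$ with $r\le Lh(x)$ satisfy
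\begin{equation}\label{mor}
\fint_Bu\le C\inf_Bu,\qquad\int_Bf\le Cr^{N-2}\inf_Bu,\qquad\Big(\fint_Bu^q\Big)^{1/q}\le Cr^{-\frac{N-2}2}.
\end{equation}
In particular,
\begin{equation}\label{growth}
\int_Bu^\vt\le Cr^{\mu+\vt}.
\end{equation}
\end{lem}

\begin{proof}
The function $\tilde u=r^{\frac{N-2}2}u(x+r\,\cdot)$ satisfies $-\Delta\tilde u+\tilde W\tilde u=\tilde f\ge\Phi_p[\tilde u]\tilde u^{p-1}$, where $0\le\tilde W\le C$ on $B_4$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\int_{B_2}\tilde u\le C\inf_{B_1}\tilde u$, which is the first estimate. Testing the equation with a nonnegative $\zeta\in C_0^\infty(B_2)$ equal to $1$ on $B_1$ gives the second.

Let $M_s=\fint_{B_1}\tilde u^s$. Testing with $\zeta^2/\tilde u$ gives
$$
\int\Phi_p[\tilde u]\tilde u^{p-2}\zeta^2\le\int(|\nabla\zeta|^2+\tilde W\zeta^2)\le C.
$$
Since $\Phi_p[\tilde u]\ge cM_p$ on $B_1$, we get $M_pM_{p-2}\le C$. If $p\le2$, Jensen's inequality gives $M_{p-2}\ge M_p^{(p-2)/p}$, so $M_p\le C$. If $p>2$, the first estimate gives $M_{p-2}\ge cM_1^{p-2}$, and by H\"older's inequality $M_2^{p-1}\le M_pM_1^{p-2}\le C$. In both cases $M_q\le C$. Finally, \eqref{growth} follows from $\vt<q$ and $N-\vt\frac{N-2}2=\mu+\vt$.
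\end{proof}

Since $q=1+\vt/2$, for every $\tau\ge0$ we have
\begin{equation}\label{AG}
2u(x)^qu(y)^q\le u(x)^2u(y)^\vt\frac{|x|^\tau}{|y|^\tau}+u(y)^2u(x)^\vt\frac{|y|^\tau}{|x|^\tau}.
\end{equation}
The hypothesis $\theta\le\vt_*$ enters only through the next lemma.

\begin{lem}\label{core}
If $\theta\le\vt_*$, then for every $R\ge1$ there is $C$ such that $D_q(u\one_{B_R})\le CP$.
\end{lem}

\begin{proof}
\emph{Case 1: $(H)$ holds.} Then $\theta\le\vt$. By \eqref{growth}, the measure $d\sigma=u^\vt\one_{B_R}dy$ satisfies $\sigma(B_r(x))\le Cr^{\mu+\vt}$ for all $x$ and $r$. Let $\tau=\vt+\mu/2$. Both $\tau$ and $\mu$ are smaller than $\mu+\vt$, while their sum is larger. Summing over dyadic annuli around $0$, around $x$ and at infinity, we get
$$
\int\frac{d\sigma(y)}{|y|^\tau|x-y|^\mu}\le C|x|^{\vt-\tau}.
$$
By \eqref{AG} and symmetry, $D_q(u\one_{B_R})\le C\int_{B_R}|x|^\vt u^2\le CP$.

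\emph{Case 2: $(H)$ fails.} Then $N\le5$. Let $m=\inf_{B_{R+1}}u$ and $g=f\one_{B_{R+1}}$. Clearly $m^2\le CP$, and by \eqref{mor}
$$
m\le C,\qquad|g|_1+\int_{B_{R+1}}u\le Cm.
$$
We follow Hedberg's argument \cite{He}. For $x\in B_R$ and $0<r\le1$, let $\bar u(r)=\fint_{B_r(x)}u$. By Green's formula,
$$
-\bar u'(r)=\frac1{2r}\fint_{B_r(x)}(r^2-|y-x|^2)(-\Delta u)\,dy\le\frac r2\fint_{B_r(x)}g.
$$
Integration over $(r,1)$ gives $\bar u(r)\le Cmr^{2-N}$, while \eqref{mor} gives $\bar u(r)\le Cr^{-\frac{N-2}2}$. Integration over $(0,r)$ then gives
$$
u(x)\le C_1\min\{mr^{2-N},r^{-\frac{N-2}2}\}+r^2\mathcal Mg(x),
$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. For $t\ge m$ choose $r^{N-2}=\min\{m/t,t^{-2}\}\le1$. The minimum in the last display is then at most $t$. By the weak type $(1,1)$ bound for $\mathcal M$,
$$
|\{x\in B_R:u(x)>(C_1+1)t\}|\le C\frac mt\min\Big\{\frac mt,\frac1{t^2}\Big\}^{\frac2{N-2}}.
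$$
Multiplying by $t$, integrating and substituting $t=s/m$, we obtain
$$
\int_{B_R}u^2\le Cm^2+Cm^{\frac4{N-2}}\int_{m^2}^\infty\min\{s^{-1},s^{-2}\}^{\frac2{N-2}}ds\le
\begin{cases}Cm^2,&N=3,\\ Cm^2(1+|\log m|),&N=4,\\ Cm^{4/3},&N=5.\end{cases}
$$
Recall that $m\le C$ and $q>1$, and that $q\ge\frac32$ when $N=5$. Hence
$$
D_q(u\one_{B_R})\le C\Big(\int_{B_R}u^2\Big)^q\le Cm^2\le CP.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}$(1)$]
We must show that \eqref{M} has no positive solution when $\nu$ is small. Let $\lambda_1$ be the first Dirichlet eigenvalue of the unit ball. Fix $L\ge1$ with
$$
(1+L^{-1})^\mu(1+\lambda_1L^{-2})<1+\frac\theta4.
$$
Split $\Phi_q=\Phi^{\rm near}+\Phi^{\rm far}$, where
$$
\Phi^{\rm far}(x)=\int_{|y-x|>L^2h(x)}\frac{u(y)^q}{|x-y|^\mu}dy.
$$

\emph{Step 1: the near part.} Consider the pairs $(x,y)$ with $|x-y|\le L^2h(x)$. If $|x|<1$ or $|y|<1$, then both points lie in $B_{1+L^2}$, and Lemma \ref{core} applies. The other pairs satisfy $|x-y|\le C\min\{h(x),h(y)\}$. By \eqref{AG} with $\tau=0$, by \eqref{growth} and by a dyadic decomposition, they contribute at most
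$$
\int_{|x|\ge1}u(x)^2\int_{|y-x|\le Ch(x)}\frac{u(y)^\vt}{|x-y|^\mu}dydx\le C\int_{|x|\ge1}u^2\le CP.
$$
Therefore
\begin{equation}\label{near}
\int\Phi^{\rm near}u^q\le CP.
\end{equation}

\emph{Step 2: the far part.} Fix $x$ and let $B=B_{Lh(x)}(x)$. By the triangle inequality,
$$
\Phi_q\ge(1+L^{-1})^{-\mu}\Phi^{\rm far}(x)\quad\mbox{on }B.
$$
Let $\varphi$ be the first Dirichlet eigenfunction of $B$, with $\varphi(x)=\max\varphi=1$. The number $t=\min_B(u/\varphi)>0$ is attained at some $x_0\in B$, and $u(x_0)\le t\le u(x)$. The function $u-t\varphi$ has an interior minimum at $x_0$. Its Laplacian is continuous, so it is nonnegative at $x_0$ by the strong maximum principle. Thus \eqref{M} gives
$$
\nu\Phi_q(x_0)u(x_0)^{q-1}\le\big(|x_0|^\theta+\lambda_1L^{-2}h(x)^{-2}\big)u(x_0).
$$
Since $q<2$, it follows that
$$
\nu\Phi^{\rm far}(x)\le(1+L^{-1})^\mu\big((|x|+L)^\theta+\lambda_1L^{-2}(1+|x|)^\theta\big)t^{2-q}.
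$$
By the choice of $L$, there is $R=R(N,\mu,\theta)$ such that for $|x|\ge R$ the right side is at most $(1+\frac\theta4)|x|^\theta u(x)^{2-q}$. For $|x|<R$, the inequality $t\varphi\le u$ and \eqref{mor} give $t\le C$, so that $\nu\Phi^{\rm far}(x)\le C$. Also $\int_{B_R}u^q\le C$ by \eqref{mor}. Hence
\begin{equation}\label{far}
\nu\int\Phi^{\rm far}u^q\le\Big(1+\frac\theta4\Big)P+C.
\end{equation}

\emph{Step 3: conclusion.} From \eqref{Poh}, \eqref{near} and \eqref{far} we get $\frac\theta4P\le C+C\nu P$. So $P\le C$ when $\nu$ is small. Now \eqref{Poh}, \eqref{split} and Lemma \ref{core} give
$$
P\le\nu D_q(u)\le C\nu(P+P^q)\le C\nu P.
$$
As $P>0$, this is impossible once $\nu$ is below a constant depending only on $N$, $\mu$ and $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} P. Bartolo, V. Benci and D. Fortunato, Abstract critical point theorems and applications to some nonlinear problems with ``strong'' resonance at infinity, \emph{Nonlinear Anal.} \textbf{7} (1983), 981--1012.

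\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} \textbf{100} (1991), 18--24.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} \textbf{36} (1983), 437--477.

\bibitem{BW} J. Byeon and Z.-Q. Wang, Standing waves with a critical frequency for nonlinear Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} \textbf{165} (2002), 295--316.

\bibitem{CL} W. Chen and C. Li, \emph{Methods on Nonlinear Elliptic Equations}, AIMS, Springfield, 2010.

\bibitem{CZ} W. Chen and L. Zhang, Minimax growth and Morse indices for the critical Choquard equation on the sphere, arXiv:2611.20709.

\bibitem{CCS} S. Cingolani, M. Clapp and S. Secchi, Multiple solutions to a magnetic nonlinear Choquard equation, \emph{Z. Angew. Math. Phys.} \textbf{63} (2012), 233--248.

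\bibitem{Cl} M. Clapp, Entire nodal solutions to the pure critical exponent problem arising from concentration, \emph{J. Differential Equations} \textbf{261} (2016), 3042--3060.

\bibitem{Di} W. Ding, On a conformally invariant elliptic equation on $\R^n$, \emph{Comm. Math. Phys.} \textbf{107} (1986), 331--335.

\bibitem{DGY} Y. Ding, F. Gao and M. Yang, Semiclassical states for Choquard type equations with critical growth: critical frequency case, \emph{Nonlinearity} \textbf{33} (2020), 6695--6728. We refer to the version arXiv:1710.05255.

\bibitem{DL} Y. Ding and F. Lin, Solutions of perturbed Schr\"odinger equations with critical nonlinearity, \emph{Calc. Var. Partial Differential Equations} \textbf{30} (2007), 231--249.

\bibitem{GY} F. Gao and M. Yang, The Brezis--Nirenberg type critical problem for the nonlinear Choquard equation, \emph{Sci. China Math.} \textbf{61} (2018), 1219--1242.

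\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} \textbf{36} (1972), 505--510.

\bibitem{JLS} J. Jin, J. Liu and H.-R. Sun, Ground state solutions for Choquard equation with a nonlocal perturbation, arXiv:2612.03864.

\bibitem{LLHL} F. Li, L. Long, Y. Huang and Z. Liang, Ground state for Choquard equation with doubly critical growth nonlinearity, \emph{Electron. J. Qual. Theory Differ. Equ.} (2019).

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{Ma} S. Ma, Non-existence and multiplicity of positive solutions for Choquard equations with critical combined nonlinearities, arXiv:2404.01093.

\bibitem{MW} S. Ma and Y. Wang, Existence thresholds and limit profiles of ground states for lower critical Choquard equations with general nonlinearities, arXiv:2603.01078.

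\bibitem{MS1} V. Moroz and J. Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, \emph{J. Funct. Anal.} \textbf{265} (2013), 153--184.

\bibitem{MS5} V. Moroz and J. Van Schaftingen, Nonexistence and optimal decay of supersolutions to Choquard equations in exterior domains, \emph{J. Differential Equations} \textbf{254} (2013), 3089--3145.

\bibitem{MS4} V. Moroz and J. Van Schaftingen, Groundstates of nonlinear Choquard equations: Hardy--Littlewood--Sobolev critical exponent, \emph{Commun. Contemp. Math.} \textbf{17} (2015), 1550005.

\bibitem{Se} J. Seok, Nonlinear Choquard equations: doubly critical case, \emph{Appl. Math. Lett.} \textbf{76} (2018), 148--156.

\bibitem{So} S. Solimini, A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{12} (1995), 319--337.

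\bibitem{SW} E. M. Stein and G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, \emph{J. Math. Mech.} \textbf{7} (1958), 503--514.

\bibitem{SL} Y. Su and Z. Liu, Semi-classical states for the Choquard equations with doubly critical exponents: existence, multiplicity and concentration, \emph{Asymptot. Anal.} (2023), doi:10.3233/ASY-221799.

\bibitem{SX} J. Van Schaftingen and J. Xia, Standing waves with a critical frequency for nonlinear Choquard equations, \emph{Nonlinear Anal.} \textbf{161} (2017), 87--107.

\bibitem{Wi} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{YD} M. Yang and Y. Ding, Existence of solutions for singularly perturbed Schr\"odinger equations with nonlocal part, \emph{Commun. Pure Appl. Anal.} \textbf{12} (2013), 771--783.

\end{thebibliography}

\end{document}
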